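\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{$\bullet$\medskip\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}

\title{\bf Non-vanishing and linear independence\\ of theta values in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a holomorphic newform, let $\chi$ be a non-principal character modulo a prime $p$, and let $\theta_f(x,\chi)$ be the theta function attached to $L(s,f\otimes\chi)$. We prove the analogue of Louboutin's non-vanishing conjecture for these functions. For each $x>0$ and all large $p$, none of the $p-2$ values $\theta_f(x,\chi)$ is zero, apart from a single one that the functional equation may force to vanish. The remaining values are even linearly independent over every number field unramified at $p$. At the central point we give explicit conditions for non-vanishing which depend only on the weight and the level. We also show that, for large $p$ and non-real $\chi$, there is no algebraic zero $x>0$.
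\end{abstract}

\section{Introduction}

The functional equation of an $L$-function is equivalent to a symmetry of its inverse Mellin transform, the associated theta function. If this function is non-zero at the centre of symmetry, its argument there gives the root number. With this application in mind, Louboutin \cite{Lou} conjectured that
$$\theta(1,\chi)=\sum_{n\geq 1}\chi(n)e^{-\pi n^2/p}$$
is non-zero for every non-principal even character modulo a prime $p$. Moments and mollifiers have been used to prove this for many characters \cite{LM,Mun,BMT}. The expectation, as for central $L$-values, is much stronger: a value should vanish only when a symmetry forces it to.

We confirm this expectation for the twists of any holomorphic newform by characters of large prime conductor. Let $f=\sum_{n\geq1}a_nq^n$, with $a_1=1$, be a cuspidal newform of weight $k\geq 1$, level $N$ and character $\psi$. For a non-principal character $\chi$ modulo a prime $p\nmid N$, put
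$$\theta_f(x,\chi)=\sum_{n\geq1}a_n\chi(n)e^{-2\pi nx/p}\qquad(x>0).$$
The twist $f\otimes\chi$ is a newform of level $Np^2$ (see \cite{AL}), so that
\begin{equation}\label{FE}
\theta_f\Big(\frac1{Nx},\chi\Big)=W(f,\chi)\,(\sqrt N x)^k\;\overline{\theta_f(x,\chi)},\qquad |W(f,\chi)|=1.
\end{equation}
The central point is $x=1/\sqrt N$. Write $\chi_2$ for the Legendre symbol modulo $p$. If the $a_n$ are real and $W(f,\chi_2)=-1$, then (\ref{FE}) gives $\theta_f(1/\sqrt N,\chi_2)=0$. We call this the \emph{forced zero}.

\begin{theorem}\label{main}
Let $f$ be a newform and let $x>0$. For every sufficiently large prime $p$, the numbers $\theta_f(x,\chi)$, where $\chi$ runs over the non-principal characters modulo $p$ and the forced zero is omitted if it occurs, are all non-zero. Moreover they are linearly independent over every number field in which $p$ is unramified.
\end{theorem}

The field $\Q(\mu_{p-1})$ is allowed here. Expanding a periodic function in characters, we deduce that for large $p$
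$$\sum_{n\geq1}a_nK(n)e^{-2\pi nx/p}\neq0$$
for \emph{every} function $K:\Z/p\Z\to\Q$ of mean zero with $K(0)=0$ which is not a multiple of $\chi_2$. This answers, for modular forms, the analogue of Chowla's problem on $\sum K(n)/n$ solved by Baker, Birch and Wirsing \cite{BBW}.

For non-real characters, the non-vanishing is uniform both in the form and in the point.

\begin{theorem}\label{explicit}
Let $f$ be a newform of weight $k$ and level $N$, and put $J=9kN^2$. Let $\chi$ be a character of order $m\geq3$ modulo a prime $p$, and assume that
\begin{equation}\label{hyp}
\varphi(m)>2J^2\qquad\hbox{or}\qquad p>(2J)^{5J}.
\end{equation}
Then $\theta_f(x,\chi)\neq0$ whenever $x^2$ is a rational number prime to $p$. In particular $\theta_f(1/\sqrt N,\chi)\neq0$.
\end{theorem}

\begin{theorem}\label{algebraic}
Let $f$ be a newform. There is a number $p_0(f)$ such that $\theta_f(x,\chi)\neq0$ for every prime $p>p_0(f)$, every non-real character $\chi$ modulo $p$ and every algebraic $x>0$.
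\end{theorem}

The proofs involve no average over $\chi$. Up to a Gauss sum, $\theta_f(x,\chi)$ is a linear combination of values of $f$ at elliptic curves which are $p$-isogenous to $E=\C/(\Z ix+\Z)$. The main case is $x^2\in\Q$, when $E$ has complex multiplication. We then determine the first non-constant $p$-adic term of these values. Its contribution to the combination is the value modulo $p$ of a polynomial whose degree is bounded in terms of the weight and the level. The only possible real zero of this polynomial is $-1/2$, and it corresponds to the Legendre symbol.

Section \ref{Def} recalls earlier work and fixes notation. Section \ref{reduction} contains the reduction to isogenies, and Section \ref{padic} the $p$-adic computation. The theorems are proved in Section \ref{proofs}, except for the non-vanishing at $\chi_2$, which is treated in Section \ref{quadratic}. Section \ref{questions} lists what remains open.

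\section{Definitions and previous results}\label{Def}

In degree one, Louboutin and Munsch \cite{LM} deduced from the second and fourth moments that $\theta(1,\chi)\neq0$ for $\gg p/\log p$ even characters. Munsch \cite{Mun} reached $\gg p/\sqrt{\log p}$ with a mollifier supported on a set of small multiplicative energy. La Bret\`eche, Munsch and Tenenbaum \cite{BMT} lowered the exponent of the logarithm to $0.086\ldots+o(1)$, and Harper \cite{Har} has announced a positive proportion.

In degree two the sums have length about $p$ instead of $\sqrt p$. Their fourth moment is then comparable in difficulty to the eighth moment of Dirichlet $L$-functions to a single modulus. We know of no earlier result giving even a positive proportion of non-vanishing at the central point.

The work closest to ours in method is algebraic. Cohen and Zagier \cite{CZ} studied $\theta(1,\chi)$ as a value at a CM point and found zeros for the conductors $300$ and $600$. Bengoechea \cite{Ben} computed the Galois action on these values. She deduced their non-vanishing for non-quadratic characters when $p$ is large and $(p-1)/2$ is also prime. We too use Galois conjugation at CM points. The additional ingredient is a congruence modelled on that of Stickelberger for Gauss sums.

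\medskip
We use the geometric description of modular forms \cite{Ka73}. Let $M\geq5$ be an integer. The smooth curve $Y_1(M)$ over $\Z[1/M]$ is a fine moduli scheme for elliptic curves $E$ with a point $P$ of order $M$. A cusp form $g=\sum b_nq^n$ of weight $k$ on $\Gamma_1(M)$ is a function $g(E,P,\omega)$, homogeneous of degree $-k$ in the invariant differential $\omega$, with
$$g\big(\C/(\Z z+\Z),\,1/M,\,2\pi i\,du\big)=g(z).$$
By the $q$-expansion principle, $g$ is defined over any subring of $\C$ which contains $\Z[1/M,\mu_M]$ and the $b_n$. We shall also need the valence bound: over a field of characteristic prime to $M$, a non-zero form of weight $w$ has at most $wM^2/24$ zeros on $X_1(M)$, counted with multiplicity.

We define $\theta_g(x,\chi)$ in the same way as $\theta_f(x,\chi)$. Except in Section \ref{quadratic}, we regard $f$ as a form of level $M=5N$. For the standard facts on complex multiplication we refer to \cite{Lang}.

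\section{Reduction of the problem to isogenies}\label{reduction}

\subsection{Theta values as sums over subgroups}

Put $\tau=ix$, $\Lambda=\Z\tau+\Z$, $E=\C/\Lambda$ and $P=1/M$, and choose a non-zero invariant differential $\omega$ on $E$. Let $p\nmid M$. The subgroups of order $p$ of $E$ are
$$C_a=\Big\langle\frac{\tau+a}p\Big\rangle\quad(a\in\F_p),\qquad C_\infty=\Big\langle\frac1p\Big\rangle.$$
For such a subgroup $C$, let $\omega_C$ be the differential on $E/C$ which pulls back to $\omega$, and set
$$F_g(C)=g(E/C,P,\omega_C).$$
There is a constant $\Omega\neq0$, depending only on $\omega$ and $k$, such that $F_g(C_a)=\Omega\, g((\tau+a)/p)$. Let $G(\bar\chi)=\sum_a\bar\chi(a)e^{2\pi ia/p}$ be the Gauss sum. For non-principal $\chi$ we obtain
\begin{equation}\label{defS}
S_g(\chi):=\sum_{a\in\F_p^*}\bar\chi(a)F_g(C_a)=\Omega\,G(\bar\chi)\,\theta_g(x,\chi).
\end{equation}
If $g$, $E$, $P$ and $\omega$ are defined over a field $L$, then
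\begin{equation}\label{equiv}
\sigma\big(F_g(C)\big)=F_g(\sigma C)\qquad\big(\sigma\in{\rm Gal}(\bar L/L)\big).
\end{equation}

\subsection{Points without complex multiplication}

\begin{proposition}\label{nonCM}
Theorem \ref{main} holds when $x^2\notin\Q$.
\end{proposition}

\begin{proof}
Suppose that $\sum_\chi\lambda_\chi\theta_f(x,\chi)=0$, where the $\lambda_\chi$ are not all zero and lie in a number field $L_0$ unramified at $p$. By (\ref{defS}),
\begin{equation}\label{relation}
\sum_Cc(C)F_f(C)=0,
\end{equation}
where $c$ is a non-zero function with values in $L_0(\mu_{p-1},\mu_p)$ and $\sum_Cc(C)=0$.

Let $L$ be generated by the coefficients of $f$, by $\mu_M$ and by the coordinates of the point $(E,P)$ of $Y_1(M)$. Take $\omega$ defined over $L$. We claim that every element of ${\rm SL}_2(\F_p)$ is induced on $E[p]$ by an automorphism which fixes $L$ and the values of $c$.

If $j(E)$ is transcendental, this holds because $\Gamma_1(M)$ surjects onto ${\rm SL}_2(\F_p)$, which is therefore the Galois group of $E[p]$ over $L\bar\Q$. Suppose that $j(E)$ is algebraic. Since $E$ has no complex multiplication, Serre's theorem \cite{Ser} gives ${\rm Gal}(L(E[p])/L)={\rm GL}_2(\F_p)$ for large $p$. Also $L$ is unramified at $p$ for large $p$. Let $L_1$ be the Galois closure of $LL_0(\mu_{p-1})$, which is again unramified at $p$. The Galois group of $E[p]$ over $L_1$ is normal in ${\rm GL}_2(\F_p)$ and has surjective determinant. It is therefore not central, and so contains ${\rm SL}_2(\F_p)$. Elements of determinant $1$ fix $\mu_p$, and the claim follows.

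By (\ref{equiv}), the relation (\ref{relation}) holds for all translates of $c$ under ${\rm SL}_2(\F_p)$. This group is doubly transitive on the subgroups $C$, so the functions of sum zero form an irreducible representation. Hence $F_f$ is constant. Now
$$F_f(C_\infty)=\Omega\,\psi(p)p^kf(p\tau),\qquad \frac1p\sum_CF_f(C)=\Omega\,(T_pf)(\tau)=\Omega\,a_pf(\tau),$$
whence
$$a_pf(\tau)=(p+1)p^{k-1}\psi(p)f(p\tau).$$
The modulus of the right-hand side is asymptotic to $p^ke^{-2\pi px}$. On the other hand, $a_p$ is an algebraic integer in a fixed number field and all its conjugates are $O(p^{k/2})$. So the left-hand side is either zero or at least $p^{-O(1)}$ in modulus. This is impossible for large $p$.
\end{proof}

\section{A congruence at CM points}\label{padic}

Throughout this section $x^2$ is a rational number prime to $p$, and $J$ is an integer with
\begin{equation}\label{condJ}
J\geq2+kM^2/4,\qquad p>J+2.
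\end{equation}
We identify $\C$ with $\C_p$ by a field isomorphism $\iota$, to be chosen later, and normalize the valuation by $v(p)=1$. Let $R\subset\C_p$ be the ring of Witt vectors of $\bar\F_p$, and let $I$ be the absolute Galois group of $R[1/p]$.

The curve $E$ has complex multiplication by an order $\cO$ of discriminant prime to $p$. The point $(E,P)$ of $Y_1(M)$ is therefore defined over a number field unramified at $p$, and $j(E)$ is integral. Thus $(E,P)$ is defined over $R$, as are the endomorphisms of $E$. We take for $\omega$ a generator of the invariant differentials over $R$.

Let $\beta\in\bar\F_p$ be a square root of $-x^2$. We say that $p$ is \emph{split} if $\beta\in\F_p$ and \emph{inert} otherwise. By Deuring's criterion, $E$ has ordinary reduction in the first case and supersingular reduction in the second. Put $n=p-1$ or $n=p+1$ respectively, and fix $\pi$ with $\pi^n=p$.

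\subsection{The first non-constant term}

\begin{lemma}\label{leading}
Let $g$ be a cusp form of weight $k$ on $\Gamma_1(M)$ whose coefficients lie in $R$ and are not all divisible by $p$. There are $c\in R$, $u\in R^*$, an integer $j$ with $1\leq j\leq J$, and a choice of the sign of $\beta$, such that
\begin{equation}\label{cong}
F_g(C_a)\equiv c+u\Big(\frac{a+\beta}{a-\beta}\Big)^j\pi^j\pmod{\pi^{j+1}R[\pi]}
\end{equation}
for all $a\in\F_p$ with $a\neq\pm\beta$. If $p$ is split, then $F_g(C_{\pm\beta})\in R$.
\end{lemma}

\begin{proof}
We first describe the action of $I$. We have $E[p]\simeq\Lambda/p\Lambda\simeq\F_p[\tau]$. The substitution $\tau\mapsto(\beta,-\beta)$ identifies $E[p]\otimes\bar\F_p$ with $\bar\F_p^2$. The line $C_a$ has slope $(a+\beta)/(a-\beta)$, which is an $n$-th root of unity when $a\neq\pm\beta$, and $C_\infty$ has slope $1$. The group $I$ commutes with $\cO$, so it acts diagonally.

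Let $\kappa(\sigma)$ be the reduction of $\sigma(\pi)/\pi$. This is a character of $I$ of order $n$. In the split case, the two diagonal characters are $1$ and the cyclotomic character, which equals $\kappa$. In the inert case they are $\rho$ and $\rho^p$, where $\rho$ is the fundamental character of level two, and $\rho^{p-1}=\kappa$; see \cite[\S1.11]{Ser}. In both cases, for a suitable sign of $\beta$, an element $\sigma\in I$ multiplies slopes by $\kappa(\sigma)$.

By (\ref{equiv}), it follows that $F_g(C_\infty)\in R[1/p][\pi]$, and that $F_g(C_{\pm\beta})\in R[1/p]$ in the split case. All the values $F_g(C)$ are integral. Indeed, a generator $\omega'$ of the integral differentials on $E/C$ pulls back to $\gamma\omega$ with $v(\gamma)\geq0$, and
\begin{equation}\label{gamma}
F_g(C)=\gamma^kg(E/C,P,\omega').
\end{equation}
It now suffices to find $c\in R$ such that
\begin{equation}\label{goal}
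v\big(F_g(C_\infty)-c\big)=j/n\quad\hbox{with}\quad1\leq j\leq J,
\end{equation}
since (\ref{cong}) then follows on applying $I$.

\smallskip
\emph{The inert case.} The Hasse invariant of $E$ is divisible by $p$. The non-zero $p$-torsion points of the formal group therefore have valuation $1/(p^2-1)$. Up to a unit, $\gamma$ is the product of the non-zero points of $C$, so $v(\gamma)=1/(p+1)$. By the theorem of Lubin \cite[Theorem 3.10.7]{Ka73}, the Hasse invariant of $E/C$ also has valuation $1/(p+1)$.

The Hasse invariant has simple zeros on $Y_1(M)$ modulo $p$. A lift $t$ of it is thus a coordinate over $R$ on the residue disc containing $(E/C_\infty,P)$. After trivializing the differentials, $g$ is given on this disc by a series $\Phi\in R[[t]]$. By the valence bound, its reduction has order $\nu\leq kM^2/24<p+1$. Its value at a point with $v(t)=1/(p+1)$ therefore has valuation $\nu/(p+1)$. By (\ref{gamma}), we get (\ref{goal}) with $c=0$ and $j=k+\nu$. Here $1\leq j\leq kM^2/4$ because $M\geq5$.

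\smallskip
\emph{The split case.} We use the following facts from Serre--Tate theory \cite{Ka81}. Consider an ordinary point of $Y_1(M)$ over $\bar\F_p$, with a trivialization of its formal group. The completed local ring there is $R[[T]]$, where $1+T$ is the class of the $p$-divisible group as an extension of $\Q_p/\Z_p$ by $\mu_{p^\infty}$. Evaluating a $p$-adic modular form on the universal deformation, with the differential coming from the trivialization, gives an expansion in $R[[T]]$. The operator $\vartheta=q\,d/dq$ acts on these expansions as $(1+T)\,d/dT$.

The action of $\cO$ splits $E[p^\infty]$ as $\mu_{p^\infty}\times\Q_p/\Z_p$ over $R$. After multiplying $\omega$ by a unit, we may assume that it comes from the standard differential on the first factor. The group $C_\infty$ is not $\cO$-stable, so it is generated by $(\zeta,1/p)$ with $\zeta$ a primitive $p$-th root of unity. The isogeny $E\to E/C_\infty$ is then an isomorphism on formal groups, and $E/C_\infty$ has parameter $1+T=\zeta^{\pm1}$. Hence
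$$F_g(C_\infty)=\Phi(\zeta^{\pm1}-1),$$
where $\Phi\in R[[T]]$ is the expansion of $g$.

Let $j\in[1,\infty]$ be the order of $\Phi-\Phi(0)$ modulo $p$. To bound it, consider
$$h=k\,g\,\vartheta^2g-(k+1)(\vartheta g)^2.$$
This is a multiple of the second Rankin--Cohen bracket of $g$ with itself, so it is a modular form of weight $2k+4$ (see \cite{Zag}). Let $b_\nu q^\nu$ be the first term of $g$ which is non-zero modulo $p$. Then $1\leq\nu\leq kM^2/24<p$, and the reduction of $h$ begins with $-\nu^2b_\nu^2q^{2\nu}$. So $h\not\equiv0$ modulo $p$. The expansion of $h$ in $T$ has order at least $j-2$ modulo $p$, and the valence bound gives
$$j\leq2+(2k+4)M^2/24\leq J.$$
As $v(\zeta-1)=1/n$ and $j<n$, we obtain (\ref{goal}) with $c=\Phi(0)$.
\end{proof}

\subsection{A character sum modulo $p$}

Define polynomials $D_j$ by
$$\sum_{j\geq0}D_j(z)t^j=\frac{(1+t)^z}{(1-t)^{z+1}}.$$
These are the Delannoy polynomials. Their zeros are known to lie on the line $\Re z=-1/2$ (see \cite{BCKV}), but we need only the following elementary facts. Differentiating with respect to $t$ gives
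$$D_0=1,\qquad D_1=2z+1,\qquad (j+1)D_{j+1}=(2z+1)D_j+jD_{j-1}.$$
By induction, $j!\,D_j$ is a monic polynomial of degree $j$ in $2z+1$. It has non-negative integer coefficients and the parity of $j$, and its constant term is positive for even $j$. Since $D_j(0)=1$, we deduce that
\begin{equation}\label{Dreal}
0<|D_j(z)|\leq1\quad\hbox{for }-1\leq z\leq0,\ \hbox{unless $z=-1/2$ and $j$ is odd.}
\end{equation}
We write $j^*=j$ if $p$ is split and $j^*=j-1$ if $p$ is inert.

\begin{lemma}\label{charsum}
For $1\leq s,j\leq p-2$ we have, in $\bar\F_p$,
$$\sum_{a\in\F_p,\ a\neq\pm\beta}a^s\Big(\frac{a+\beta}{a-\beta}\Big)^j=-\beta^sD_{j^*}(s).$$
\end{lemma}

\begin{proof}
The differential
$$X^s\Big(\frac{X+\beta}{X-\beta}\Big)^j\frac{dX}{X^p-X}$$
is regular at infinity and at $-\beta$. By the residue theorem, our sum equals its residue at $\beta$. We have $X^p-X=\beta^p-X+(X-\beta)^p$, and the last term does not affect this residue because $j\leq p-2$. We may therefore replace $X^p-X$ by $-(X-\beta)$ in the split case and by $-(X+\beta)$ in the inert case. Put $X=\beta(1+t)/(1-t)$. Then
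$$\frac{X+\beta}{X-\beta}=\frac1t,\qquad\frac{dX}{X-\beta}=\frac{dt}{t(1-t)},\qquad\frac{dX}{X+\beta}=\frac{dt}{1-t},$$
and the result follows from the definition of $D_j$.
\end{proof}

The \emph{exponent} of a non-principal character $\chi$ is the integer $s\in[1,p-2]$ such that $\bar\chi(a)\equiv a^s$ modulo $p$ for all $a$. It depends on $\iota$. If $\chi$ has order $m$, then as $\iota$ varies, $s$ takes all the $\varphi(m)$ values $(p-1)b/m$ with $0<b<m$ and $(b,m)=1$.

\begin{proposition}\label{valuation}
Let $g$ and $j$ be as in Lemma \ref{leading}, and let $\chi$ have exponent $s$. If $D_{j^*}(s)\not\equiv0$ modulo $p$, then
$$0\leq v\big(S_g(\chi)\big)\leq\frac J{p-1}.$$
\end{proposition}

\begin{proof}
By Lemmas \ref{leading} and \ref{charsum}, there is $c'\in R$ such that
$$S_g(\chi)\equiv c'-u\beta^sD_{j^*}(s)\,\pi^j\pmod{\pi^{j+1}R[\pi]}.$$
The valuation is $0$ if $c'$ is a unit. Otherwise $v(c')\geq1$, and the valuation is $j/n$.
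\end{proof}

\subsection{Choice of the embedding}

We call a character \emph{good} for $\iota$ if its exponent is not a root modulo $p$ of the product $D_0D_1\cdots D_J$.

\begin{lemma}\label{good}
Let $\chi$ have order $m\geq3$ and assume (\ref{hyp}). Then $\iota$ can be chosen so that $\chi$ and $\chi\chi_2$ are both good.
\end{lemma}

\begin{proof}
The product has at most $J^2$ roots modulo $p$. The exponents of $\chi$ and $\chi\chi_2$ differ by $(p-1)/2$ modulo $p-1$. So at most $2J^2$ of the $\varphi(m)$ possible exponents of $\chi$ are excluded, which settles the case $\varphi(m)>2J^2$.

Otherwise $\varphi(m)\leq2J^2$, so that $m\leq2\varphi(m)^2\leq8J^4$, and $p>(2J)^{5J}$. For any $\iota$, the exponent of $\chi$ is congruent modulo $p$ to some $-b/m$ with $0<b/m<1$ and $b/m\neq1/2$. Let $j\leq J$. By (\ref{Dreal}), the number $j!\,m^jD_j(-b/m)$ is a non-zero integer of modulus at most $(8J^5)^J<p$. Thus $\chi$ is good. The same argument applies to $\chi\chi_2$, which is non-real and has the same field of values.
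\end{proof}

\section{Proofs of the theorems}\label{proofs}

We take $M=5N$ and $J=9kN^2$. Under (\ref{hyp}) we have $p-1>J^2$, so (\ref{condJ}) holds.

\subsection{Proof of Theorem \ref{explicit}}

Choose $\iota$ by Lemma \ref{good}. The Galois conjugates of $f$ are linearly independent cusp forms on $\Gamma_1(M)$. By the valence bound, the coefficient field of $f$ therefore has degree at most $kM^2/24\leq J$. So the $a_n$ lie in the ring of integers $R[\varpi]$ of an extension of $R[1/p]$ of degree $e\leq J$, where $v(\varpi)=1/e$.

Write $f=\sum_{0\leq i<e}\varpi^ig_i$, where the $g_i$ are cusp forms with coefficients in $R$. The first coefficient of $g_0$ is $1$. All the $S_{g_i}(\chi)$ are integral by (\ref{gamma}), and Proposition \ref{valuation} gives
$$v\big(S_{g_0}(\chi)\big)\leq\frac J{p-1}<\frac1J\leq v(\varpi).$$
Hence $S_f(\chi)\neq0$, and we conclude by (\ref{defS}).

\subsection{Proof of Theorem \ref{main}}

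By Proposition \ref{nonCM} we may assume that $x^2\in\Q$. We take $p>(2J)^{5J}$, prime to $x^2$, and unramified in the coefficient field of $f$.

Consider a linear relation between the $\theta_f(x,\chi)$ with coefficients in a number field $L$ unramified at $p$. Enlarging $L$ and keeping it unramified at $p$, we may assume that it contains $\tau$, $\mu_M$, $\mu_{p-1}$ and the $a_n$, and that $(E,P)$ is defined over $L$. For the moment, take $\omega$ defined over $L$.

The image of ${\rm Gal}(\bar L/L)$ in ${\rm Aut}\,E[p]$ contains all the scalars. Indeed, if $p$ is inert, the image of one inertia group is already $(\cO/p\cO)^*$. If $p\cO=\mathfrak p\bar{\mathfrak p}$, an inertia group above $\mathfrak p$ acts on $E[\mathfrak p]\oplus E[\bar{\mathfrak p}]$ through $\F_p^*\times\{1\}$, and an inertia group above $\bar{\mathfrak p}$ acts through $\{1\}\times\F_p^*$.

An automorphism acting as the scalar $d$ fixes every $F_f(C)$. By the Weil pairing, it raises the $p$-th roots of unity to the power $d^2$. By (\ref{defS}), it therefore multiplies $\Omega\,\theta_f(x,\chi)$ by $\bar\chi^2(d)$. Consequently our relation splits according to the value of $\chi^2$. Each part involves either the single character $\chi_2$, or a pair $\chi$, $\chi'=\chi\chi_2$ of non-real characters. The first kind is settled by Proposition \ref{quad} below.

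For a pair, both theta values are non-zero by Theorem \ref{explicit}. It remains to show that
$$\frac{\theta_f(x,\chi)}{\theta_f(x,\chi')}=\frac{S_f(\chi)}{S_f(\chi')}\cdot\frac{G(\bar\chi')}{G(\bar\chi)}$$
does not belong to $L$. This quotient does not depend on $\omega$. Choose $\iota$ by Lemma \ref{good} and normalize $\omega$ as in Section \ref{padic}. By Proposition \ref{valuation}, the valuation of the first factor is at most $J/(p-1)<1/2$ in absolute value. By Stickelberger's theorem, $v(G(\bar\chi))=1-s/(p-1)$, where $s$ is the exponent of $\chi$. So the second factor has valuation $\pm1/2$. The valuation of the product is thus not an integer, whereas every element of $L^*$ has integer valuation. This completes the proof.

\subsection{Proof of Theorem \ref{algebraic}}

Suppose first that $x$ is algebraic and $x^2\notin\Q$. Then $ix/p$ is algebraic and not quadratic, so $j(ix/p)$ is transcendental by Schneider's theorem \cite{Sch}. The non-zero form $f\otimes\chi$ has algebraic coefficients, so it vanishes only at algebraic points of its modular curve. Hence $\theta_f(x,\chi)\neq0$.

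In view of Theorem \ref{explicit}, we are left with $x^2=r_1/r_2$, where $(r_1,r_2)=1$ and $p\mid r_1r_2$. Put $y=\sqrt{r_1r_2}\geq\sqrt p$, so that $\cO={\rm End}(E)=\Z[iy]$. Assume that $S_f(\chi)=0$. All constants below depend only on $f$.

\smallskip
\emph{Step 1: $F_f$ is constant on the $p$ subgroups which are not $\cO$-stable.}
Let $\delta=\tau$ if $p\mid r_1$, and $\delta=1/\tau$ if $p\mid r_2$. Then $\cO/p\cO=\F_p[\delta]$ with $\delta^2=0$. The module $\Lambda/p\Lambda$ is free over this ring, with generator $1$ or $\tau$ respectively. The non-stable subgroups are the lines $C'_b$ spanned by $1+b\delta$, for $b\in\F_p$. For $a\neq0$ we have $C_a=C'_{1/a}$ or $C_a=C'_a$ respectively.

The curves $E/C'_b$ have complex multiplication by $\Z+p\cO$. Their $j$-invariants are distinct and form a full set of conjugates over $H=\Q(\tau,j(E))$. Adjoin to $H$ in turn the coefficients of $f$, $\mu_M$, $\mu_{p-1}$ and the coordinates of $(E,P)$. For large $p$, each step has degree less than $p$. The absolute Galois group of the resulting field is therefore still transitive on the $C'_b$. It acts $\cO$-linearly, hence by translations of $b$. Taking $\omega$ defined over this field, we deduce from (\ref{equiv}) that
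$$\sum_{b\in\F_p^*}\chi(b)^{\pm1}F_f(C'_{b+t})=0\qquad(t\in\F_p),$$
with a fixed sign in the exponent. Gauss sums do not vanish, so all the non-trivial additive Fourier coefficients of $b\mapsto F_f(C'_b)$ are zero. This function is thus constant.

\smallskip
\emph{Step 2: this is impossible for large $p$.}
Applying an automorphism of $\C$, we may assume that $E=\C/\cO$. This changes $P$ and replaces $f$ by one of its finitely many conjugates. The pairs $(E/C,P)$, with $C$ non-stable, correspond to $p$ points $z_C$ of the upper half-plane, of discriminant $-4p^2y^2$ and with distinct $j$-invariants. The period lattices of the $\omega_C$ have the same covolume. By Step 1, the function $\|f\|(z)=(\Im z)^{k/2}|f(z)|$ therefore takes the same value at all the $z_C$.

Let $Y(z)$ be the largest imaginary part in the ${\rm SL}_2(\Z)$-orbit of $z$. Let $d(z)$ be the minimum of $1$ and the hyperbolic distances from $z$ to the zeros of $f$. The expansions of $f$ at its cusps and at its zeros give
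$$d(z)^Ae^{-AY(z)}\ll\|f\|(z)\ll e^{-Y(z)/A}$$
for some constant $A\geq1$. For $C=\langle1/p\rangle$ we have $Y(z_C)=py$. The other $z_C$ are ${\rm SL}_2(\Z)$-equivalent to points $(iy+a)/p$, so they satisfy $Y(z_C)\leq\max(y/p,p/y)\leq y$. For large $p$, these $p-1$ points therefore lie within a distance $e^{-\alpha py}$ of zeros of $f$, for some constant $\alpha>0$.

There are finitely many zeros modulo $\Gamma_1(M)$. After translating by this group, we obtain two distinct points of discriminant $-4p^2y^2$ at distance at most $2e^{-\alpha py}$ from each other. If they are the roots of the integral quadratic forms $[a,b,c]$ and $[a',b',c']$, then the hyperbolic cosine of their distance is
$$\frac{2ac'+2a'c-bb'}{4p^2y^2}.$$
This number exceeds $1$, so it is at least $1+1/(4p^2y^2)$. The distance is thus $\gg1/(py)$, a contradiction for large $p$.

\section{The case of the quadratic character}\label{quadratic}

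The exponent of $\chi_2$ is congruent to $-1/2$ for every $\iota$. Proposition \ref{valuation} therefore applies only when $j^*$ is even. We arrange this by symmetrizing the form.

\begin{proposition}\label{quad}
Let $f$ be a newform and let $x^2\in\Q$. For all large $p$, we have $\theta_f(x,\chi_2)\neq0$ unless this value is the forced zero.
\end{proposition}

\begin{proof}
Write $x^2=r_1/r_2$, and put $\ell=5Nr_1$ and $M=25N^2r_1r_2$. Then $x=\ell/\sqrt M$ and $N\ell\mid M$. The form $f_1(z)=f(\ell z)$ has level $M$ and character $\psi$, and
$$\theta_{f_1}(1/\sqrt M,\chi_2)=\chi_2(\ell)\,\theta_f(x,\chi_2).$$
We use Sections \ref{reduction} and \ref{padic} with this $M$, at the point $\tau=i/\sqrt M$.

Let $w_Q=\left(\begin{smallmatrix}0&-1\\Q&0\end{smallmatrix}\right)$ and $f_2=f_1|_kw_M$, where the slash operator is normalized so that positive scalars act trivially. By \cite{AL}, $f_2$ has character $\bar\psi$ and is a non-zero algebraic multiple of $\sum\bar a_nq^{nM/(N\ell)}$. Thus $f_1$ and $f_2$ are proportional only if $x=1/\sqrt N$ and the $a_n$ are real.

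For $a$ prime to $p$, choose integers $a'$ and $b$ with $bp-Maa'=1$. We have
$$\begin{pmatrix}1&a/p\\0&1\end{pmatrix}w_{Mp^2}=p\,w_M\begin{pmatrix}p&-a'\\-Ma&b\end{pmatrix}\begin{pmatrix}1&a'/p\\0&1\end{pmatrix}.$$
Applying this to $f_1$ and putting $\eta=i^k\psi(p)$, we find that
\begin{equation}\label{fricke}
f_1\Big(\frac{\tau/t+a}p\Big)=\eta\,t^kf_2\Big(\frac{t\tau+a'}p\Big)\qquad(t>0).
\end{equation}
The map $a\mapsto a'$ is an involution of $\F_p^*$, and $\chi_2(a')=\varepsilon\chi_2(a)$ with $\varepsilon=\chi_2(-M)$. Note that $\varepsilon=1$ exactly when $p$ is split. Set
$$g=f_1+\varepsilon\eta f_2.$$
Taking $t=1$ in (\ref{fricke}) gives $F_g(C_a)=F_{f_1}(C_a)+\varepsilon F_{f_1}(C_{a'})$. Therefore
\begin{equation}\label{symm}
S_g(\chi_2)=2S_{f_1}(\chi_2),\qquad F_g(C_{a'})=\varepsilon F_g(C_a).
\end{equation}

Suppose that $g=0$. Then $x=1/\sqrt N$ and the $a_n$ are real. Summing (\ref{fricke}) against $\chi_2(a)$ gives $\theta_f(x/t,\chi_2)=-t^k\theta_f(xt,\chi_2)$. So $W(f,\chi_2)=-1$, and we are at the forced zero.

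Suppose that $g\neq0$. As $p$ varies, $g$ ranges over a finite set of forms with algebraic coefficients. For large $p$, its coefficients thus lie in $R$ and are not all divisible by $p$, so Lemma \ref{leading} applies. Since $a'=\beta^2/a$, we have
$$\frac{a'+\beta}{a'-\beta}=-\frac{a+\beta}{a-\beta}.$$
Insert (\ref{cong}) in the second identity of (\ref{symm}). The element $(1-\varepsilon)c$ of $R$ cannot have valuation $j/n$, so $(-1)^j=\varepsilon$. Hence $j^*$ is even, in both the split and the inert case. By (\ref{Dreal}), $D_{j^*}(-1/2)$ is one of finitely many non-zero rational numbers, and so is a $p$-adic unit for large $p$. Proposition \ref{valuation} now gives $S_g(\chi_2)\neq0$, and the result follows from (\ref{symm}).
\end{proof}

\section{Consequences and open questions}\label{questions}

Let $A$ be an elliptic curve over $\Q$ of conductor $N$, and let $A_p$ be its quadratic twist by the Legendre symbol modulo $p$. Proposition \ref{quad} shows that, for all large $p$, the modular parametrization $X_0(Np^2)\to A_p$ is ramified at the point $i/(p\sqrt N)$ if and only if $A_p$ has root number $-1$.

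Since Theorem \ref{explicit} is uniform in the level, it also applies to some composite moduli. Let $\chi=\chi_p\chi'$ be primitive modulo $pr$, where $N$, $p$ and $r$ are pairwise coprime. Applying the theorem to the newform $f\otimes\chi'$, we see that the theta function of $f\otimes\chi$ is non-zero at its central point as soon as the order $m$ of $\chi_p$ satisfies $\varphi(m)>162\,k^2N^4r^8$. Our argument does not reach moduli without a dominant prime factor.

\begin{question}
For a fixed newform $f$, are there only finitely many primitive characters, of any conductor, whose central theta value vanishes without being forced to by the functional equation?
\end{question}

Theorem \ref{algebraic} does not exclude transcendental zeros which move with $p$.

\begin{question}
For large $p$ and non-real $\chi$, is $\theta_f(x,\chi)\neq0$ for all $x>0$ simultaneously?
\end{question}

Our results concern theta values of holomorphic forms of integral weight. They give no information on the central values $L(k/2,f\otimes\chi)$, and they rely on the algebraic nature of $f$.

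\begin{question}
Let $f$ be a Maass newform. Is the central theta value of $f\otimes\chi$ non-zero for a positive proportion of the characters modulo $p$?
\end{question}

\end{document}
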